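\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bd}{\boldsymbol{\delta}}

\begin{document}
\title{The Exact Rate Distortion Function of Lossy In-network Linear Function Computation at High Resolution}
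\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of bits needed to compute a weighted sum of $n$ independent Gaussian sources at the sink of a tree network, within mean-square distortion $D$. The bounds of Yang, Grover and Kar on the optimal sum rate differ by $O(\sqrt D)$. We close this gap. If $a$ is the smallest squared weight and $D\le a/16$, the optimal sum rate is given exactly by a sequential reverse water-filling formula, for every tree and with unlimited two-way communication. For schemes that only send towards the sink, the formula holds up to $D=na/(10(1+\ln L))$, where $L$ is the depth of the tree, and we also find the exact distortion for every tuple of sufficiently high link rates. For arbitrary $D$, the optimal sum rate is within $\frac n2\ln(1+D/a)$ of the rate of Gaussian recompression. Finally, we show that Gaussian recompression is not optimal for all $D$. In a cascade of two sources of equal variance, a scalar threshold quantizer strictly beats Gaussian recompression, Gaussian forwarding, and time sharing between them.
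\end{abstract}

\section{Introduction}
When a network aggregates real-valued data, each relay has to quantize a signal that already contains the outputs of other quantizers. The natural strategy is \emph{Gaussian recompression}: a node adds its own data to the descriptions it has received, and encodes the result as if it were Gaussian. Proving that this strategy is optimal is difficult because the result is not Gaussian. It contains codewords from sparse codebooks, and a scheme might shape those codebooks so that the next node has less to describe.

Yang, Grover and Kar~\cite{YGK} studied this problem for a weighted sum of independent Gaussian sources on a tree with $n$ links. They showed that distortion accumulates along the links, and they obtained the following bounds on the optimal sum rate \cite[Theorems 2 and 4]{YGK}:
\begin{equation}\label{old}
\frac12\ln\frac{\prod_i\sigma_i^2}{(D/n)^n}-n\,O(\sqrt D)\;\le\;R(D)\;\le\;\frac12\ln\frac{\prod_i\sigma_i^2}{(D/n)^n}.
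\end{equation}
Here $\sigma_i^2$ is the variance of the partial sum below link $i$. These bounds meet only in the limit $D\to0$.

In this paper we determine $R(D)$ on an explicit interval of distortions. Our converse allows a scheme to make the input of a node non-Gaussian, and so to save rate at that node. It then shows that the scheme must spend at least as much rate elsewhere to create the non-Gaussianity. Let $R_G(D)$ be the best sum rate of Gaussian recompression, $a$ the smallest squared weight, and $L$ the depth of the tree. The contributions are as follows:
\begin{itemize}
\item we prove that $R(D)=R_G(D)$ for $D\le a/16$, with arbitrary interaction between the nodes (Theorem~\ref{thm:exact});
\item for one-way schemes, we prove the same equality for $D\le na/(10(1+\ln L))$, and we determine the high-rate part of the whole rate distortion region (Theorem~\ref{thm:oneway});
\item we prove that $0\le R_G(D)-R(D)\le\frac n2\ln(1+D/a)$ for every $D$ (Theorem~\ref{thm:all});
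\item we disprove the statement that $R(D)=R_G(D)$ for every $D$, even for equal weights and even if Gaussian forwarding and time sharing are added (Theorem~\ref{thm:fail}).
\end{itemize}

\subsection{Related Works}
The two-source cascade was introduced by Cuff, Su and El Gamal~\cite{CSE}. They evaluated their inner bound with jointly Gaussian auxiliary variables and found two strategies, recompression and forwarding. Their outer bound for the Gaussian sum is a cut-set bound, and they noted that Gaussian auxiliary variables might not be optimal. Cut-set bounds for larger networks appear in~\cite{SE}. The model, the distortion accumulation identity and the achievability of $R_G$ on trees are due to~\cite{YGK}. To our knowledge, \eqref{old} is the best previous result for trees. Interaction can lower the sum rate in other function computation problems~\cite{MI}, so two-way schemes cannot be dismissed without proof.

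Several of our tools come from other problems. Polyanskiy and Wu~\cite{PW} combined Talagrand's inequality~\cite{Tal} with the continuity of entropy under Gaussian smoothing to bound the capacity of interference channels. We use the same combination, but we need a loss that is linear in the excess rate, with a small coefficient. To handle interaction we use the rectangle property of protocols~\cite{KN} and an artificial variable of the kind introduced by Ozarow~\cite{Oz}. Its form, a noisy midpoint, was suggested by the positivity of Sinkhorn divergences~\cite{Fey}. Related transport inequalities have recently been applied to point-to-point coding with perception constraints~\cite{ZCOW}. The efficiency of threshold quantizers at low rates is known from~\cite{MN}.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the main results, Section~\ref{sec:ach} gives the achievable scheme, and Section~\ref{sec:fail} shows where it stops being optimal. Section~\ref{sec:concl} concludes. Most proofs are in the appendices.

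\subsection{Notation and Preliminary Results}
Bold letters denote random vectors in $\mathbb R^N$, and $|\cdot|$ is the Euclidean norm. We write $\langle\bu,\bw\rangle=\frac1N\E[\bu^\top\bw]$ and $\|\bu\|^2=\langle\bu,\bu\rangle$. Rates, entropies, mutual informations and Kullback--Leibler divergences $\K(\cdot\|\cdot)$ are measured in nats and divided by $N$. A random vector inside $\K$ stands for its law, and a divergence between conditional laws is averaged over the conditioning variable. We write $\cN(\bl,v)$ for the Gaussian law with mean $\bl$ and covariance $v\mathbf I_N$, and $G_v=\cN(\mathbf 0,v)$. Unless stated otherwise, $\bz\sim G_1$ is independent of everything else.

The first lemma is Talagrand's inequality, applied for each value of $M$.
\begin{lemma}[\cite{Tal}]\label{lem:tal}
Let $M$ take finitely many values, let $\bl$ be a function of $M$, and let $\epsilon=\K(P_{\bx|M}\|\cN(\bl,v))$. On an enlarged probability space,
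\[
\bx=\bl+\sqrt v\,\bz_1+\bxi,\qquad \|\bxi\|^2\le2v\epsilon,
\]
where $\bz_1\sim G_1$ is independent of $M$. In particular, $\|\E[\bx|M]-\bl\|^2\le2v\epsilon$.
\end{lemma}
\begin{lemma}[Wu; see {\cite[Lemma 3.4.2]{RS}, \cite[Lemma 2]{YGK}}]\label{lem:wu}
For jointly distributed $\bu,\bw$ and $t>0$,
\[
\K(\bu+\sqrt t\,\bz\,\|\,\bw+\sqrt t\,\bz)\le\|\bu-\bw\|^2/(2t).
\]
\end{lemma}
The third lemma is proved in this paper. It replaces the output of a quantizer by its input. Only noise of variance $3d$ is used up, and yet all of the available noise helps to reduce the penalty. This is possible because the output is a conditional mean.
\begin{lemma}\label{lem:cent}
Let $M$ take finitely many values, let $\|\bs\|<\infty$, and put $\br=\E[\bs|M]$. Let $d,\tau>0$, $V\ge0$ and $\epsilon=\K(P_{\bs|M}\|\cN(\br,d))$. Then
\[
\K\big(\br+\sqrt{\tau+3d}\,\bz\,\big\|\,G_{V+\tau+3d}\big)\le
\K\big(\bs+\sqrt\tau\,\bz\,\big\|\,G_{V+\tau+d}\big)+\frac{3d}{\tau+d}\,\epsilon .
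\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:cent}.\end{IEEEproof}

\section{System Model and Problem Formulation}\label{sec:model}
We use the model of~\cite{YGK}. The network is a tree on the nodes $0,1,\dots,n$, rooted at the sink $0$. For a node $i$, let $\cC_i$ be its set of children, $\cS_i$ the set consisting of $i$ and its descendants, and $\cA_i$ the set of its proper ancestors other than the sink. Link $i$ joins node $i\ge1$ to its parent. Let $L$ be the largest distance from a node to the sink, and let $\Lambda=1+\ln L$.

We absorb the nonzero weights $w_i$ into the data. Thus node $i\ge1$ observes $\bx_i\sim G_{a_i}$ with $a_i=w_i^2$, and the observations are independent. Put
\[
a=\min_i a_i,\qquad \by_i=\sum_{k\in\cS_i}\bx_k,\qquad \sigma_i^2=\sum_{k\in\cS_i}a_k .
\]
The sink wants $\by=\sum_{i=1}^n\bx_i$.

A \emph{scheme} has a fixed finite schedule. In each slot, a prescribed node sends a prescribed number of bits to a prescribed neighbor, as a function of everything it knows. A link may be used many times and in both directions. At the end the sink outputs $\widehat\by$, and the distortion is $\|\by-\widehat\by\|^2$. Let $R_i$ be the total rate on link $i$ in both directions, and let $R=\sum_iR_i$. The rate distortion function $R(D)$ is the infimum of $R$ over all $N$ and all schemes with distortion at most $D$.

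A scheme is \emph{one-way} if no node sends to a child. We write $R^{\to}(D)$ for the infimum over one-way schemes. Any randomness used by a scheme can be fixed to a value that does not increase the distortion, so we only consider deterministic schemes.

Let $\Pi_i$ be the transcript of link $i$, and let $\Omega=(\Pi_1,\dots,\Pi_n)$. Define
\begin{equation}\label{defs}
\br_i=\E[\by_i|\Pi_i],\qquad \bm_i=\sum_{k\in\cC_i}\br_k,\qquad \bs_i=\bx_i+\bm_i,\qquad \bd_i=\bs_i-\br_i .
\end{equation}
The incremental distortion of link $i$ is $D_i=\|\bd_i\|^2$, and we put $T_i=\sum_{k\in\cS_i\setminus\{i\}}D_k$. These are the quantities $D_i^{\rm Inc}$ and $D_i^{\rm Tx}$ of~\cite{YGK}.

Gaussian recompression is described by a vector $d=(d_1,\dots,d_n)$ of target distortions. The power of the signal that node $i$ quantizes is
\begin{equation}\label{pdef}
p_i=a_i+\sum_{k\in\cC_i}(p_k-d_k)=\sigma_i^2-\sum_{k\in\cS_i\setminus\{i\}}d_k .
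\end{equation}
Define
\begin{equation}\label{RG}
R_G(D)=\inf\Big\{\frac12\sum_{i=1}^n\ln\frac{p_i}{d_i}\;:\;0<d_i\le p_i,\ \sum_{i=1}^nd_i\le D\Big\}.
\end{equation}
The stationarity conditions for \eqref{RG} are the \emph{water-filling equations} with level $\theta>0$:
\begin{equation}\label{wf}
\frac1{d_k}+\sum_{j\in\cA_k}\frac1{p_j}=\frac1\theta,\qquad k=1,\dots,n .
\end{equation}

\section{Main Results: Exact Outer Bounds}\label{sec:main}
\subsection{Distortion Accumulation With Interaction}
The variables \emph{attached} to a node are its observation and the transcripts of the links that meet it. Let $\cO_i$ be the $\sigma$-algebra generated by the variables attached to the nodes outside $\cS_i$. It contains $\Pi_i$.
\begin{theorem}[Distortion Accumulation]\label{thm:acc}
For every scheme, $\E[\bd_i|\cO_i]=0$, and
\begin{equation}\label{acc}
\|\bs_i\|^2=\sigma_i^2-T_i,\qquad \langle\bm_i,\bx_i\rangle=0,\qquad \|\by-\widehat\by\|^2\ge\sum_{i=1}^nD_i .
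\end{equation}
Moreover, with $\Pi_{\cC_i}=(\Pi_k)_{k\in\cC_i}$,
\begin{equation}\label{ratedec}
R\ge\sum_{i=1}^n\big[I(\bx_i;\Omega)+I(\Pi_{\cC_i};\Pi_i)\big].
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:acc}.\end{IEEEproof}
\begin{remark}
The accumulation in \eqref{acc} is \cite[Theorem 1]{YGK}. The outer bound proofs in~\cite{YGK} use that the estimate at a parent depends only on the bits sent by the child, and that $\bx_i$ is independent of $\bm_i$. Both facts hold for one-way schemes, but they can fail when there is feedback. Our results for general schemes use neither.
\end{remark}

\subsection{The Rate Distortion Function at High Resolution}
\begin{lemma}\label{lem:exist}
If $0<D\le a/16$, then \eqref{wf} has a solution with $\sum_id_i=D$ and $0<d_i\le a/(15n)$ for all $i$. If $0<D\le na/(10\Lambda)$, then it has a solution with $\sum_id_i=D$ and $0<d_i\le a/(8\Lambda)$ for all $i$.
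\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:exist}.\end{IEEEproof}

\begin{theorem}[Exact Sum Rate]\label{thm:exact}
For every tree, all weights, and $0<D\le a/16$,
\[
R(D)=R_G(D)=\frac12\sum_{i=1}^n\ln\frac{p_i}{d_i},
\]
where $d$ is the solution of \eqref{wf} given by the first part of Lemma~\ref{lem:exist}. In particular, interaction does not lower the sum rate. The outer bound holds at every blocklength.
\end{theorem}
\textit{Proof Sketch:} The complete proof is in Appendix~\ref{app:exact}. We compare each term of \eqref{ratedec} with its value for Gaussian test channels. The term $I(\bx_i;\Omega)$ exceeds that value by a divergence $\epsilon_i$. The term $I(\Pi_{\cC_i};\Pi_i)$ can fall short of it, but only by the divergence $\Delta_i$ of a noisy midpoint from its Gaussian counterpart. The midpoint lies between what node $i$ hears from its children and what it tells its parent. It is a linear combination of estimates of the sources, plus noise. Lemmas~\ref{lem:tal} and~\ref{lem:wu} then show that the total shortfall is at most the total excess.\hfill$\square$

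\subsection{One-Way Schemes: A Wider Range and the Rate Region}
Given link rates $\rho_1,\dots,\rho_n\ge0$, define $p_i$ and $d_i$ from the leaves upwards by \eqref{pdef} and
\begin{equation}\label{rec}
d_i=p_ie^{-2\rho_i}.
\end{equation}
Let $D^\to(\rho)$ be the infimum of the distortion over one-way schemes with $R_i\le\rho_i$ for all $i$.
\begin{theorem}[One-Way Schemes]\label{thm:oneway}
\leavevmode
\begin{enumerate}
\item[(a)] If $d_i\le a/(8\Lambda)$ for all $i$, then $D^\to(\rho)=\sum_id_i$.
\item[(b)] If $0<D\le na/(10\Lambda)$, then $R^\to(D)=R_G(D)$. The value is attained at the solution of \eqref{wf} given by the second part of Lemma~\ref{lem:exist}.
\item[(c)] For the cascade $2\to1\to0$ with $\rho_1,\rho_2>0$,
\[
D^\to(\rho)=a_2e^{-2\rho_2}+\big(a_1+a_2-a_2e^{-2\rho_2}\big)e^{-2\rho_1}
\]
whenever $d_2+p_1/(e^{2\rho_1}-1)\le a_1$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:oneway}.\end{IEEEproof}
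Part (c) shows that the recompression bound of~\cite{CSE} is tight for independent sources in the stated region.

\subsection{Comparison With the Earlier Bounds}
For a fixed network and $D\to0$, \eqref{wf} gives $d_i=D/n+O(D^2)$. Since $\sum_id_i=D$, Theorem~\ref{thm:exact} yields
\[
R(D)=\frac12\ln\frac{\prod_i\sigma_i^2}{(D/n)^n}-\frac D{2n}\sum_{i=1}^n\frac{|\cS_i|-1}{\sigma_i^2}+O(D^2).
\]
Thus the outer bound in \eqref{old} is loose by a term of order $\sqrt D$. The inner bound is loose by a term of order $D$, unless every node is adjacent to the sink. The next result applies at all distortions.
\begin{theorem}[Outer Bound for All Distortions]\label{thm:all}
Every scheme satisfies
\[
R\ge\frac12\sum_{i=1}^n\Big[\ln\frac{\sigma_i^2-T_i}{D_i}-\ln\Big(1+\frac{T_i}{a_i}\Big)\Big].
\]
Consequently $R_G(D)-\frac n2\ln(1+D/a)\le R(D)\le R_G(D)$ for every $D>0$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:all}.\end{IEEEproof}
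The correction for link $i$ in \cite[Theorem 2]{YGK} is the sum of a term linear in $T_i/a_i$ and a term of order $\sqrt{T_i}$. Here the first term is logarithmic, and there is no square-root term.

\section{Achievable Rates With Gaussian Recompression}\label{sec:ach}
The following result is implicit in the proof of \cite[Theorem 4]{YGK}. We include a short proof for completeness.
\begin{theorem}[Inner Bound]\label{thm:ach}
Let $\rho_i\ge0$, let $d$ be given by \eqref{rec}, and let $\eta>0$. There is a one-way scheme with $R_i\le\rho_i+\eta$ for all $i$ and distortion at most $\sum_id_i$. Hence $R(D)\le R^\to(D)\le R_G(D)$.
\end{theorem}
\begin{IEEEproof}
Put $\rho_i'=\rho_i+\eta/2$. By the sphere covering theorem~\cite{Wy}, for large $N$ there is a set of at most $e^{N(\rho_i+2\eta/3)}$ unit vectors with the following property. Every unit vector has inner product at least $(1-e^{-2\rho_i'})^{1/2}$ with one of them.

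Node $i$ computes $\bs_i$ from \eqref{defs} and picks such a vector $c$ for the direction of $\bs_i$. It sends $c$ and an integer gain, which is $\lfloor c^\top\bs_i\rfloor$ if $|\bs_i|\le N$ and $0$ otherwise. The rate is at most $\rho_i+\eta$ for large $N$.

Since $\bs_i=\E[\by_i|\bx_i,\Pi_{\cC_i}]$, we have $\E|\bs_i|^4\le3N^2\sigma_i^4$. So the event $|\bs_i|>N$ contributes $O(1/N)$ to the normalized error. The conditional mean $\br_i=\E[\bs_i|\Pi_i]$ is at least as accurate as the gain times $c$. Therefore
\[
\|\br_i\|^2\ge(1-e^{-2\rho_i'})\Big(a_i+\sum_{k\in\cC_i}\|\br_k\|^2\Big)-O(1/N).
\]
Induction from the leaves gives $\liminf_N\|\br_i\|^2>p_i-d_i$. The sink outputs $\sum_{k\in\cC_0}\br_k$. Its distortion is $\sum_{k\in\cC_0}(\sigma_k^2-\|\br_k\|^2)$, which is less than $\sum_id_i$ for large $N$.
\end{IEEEproof}

\section{The Limits of Gaussian Recompression}\label{sec:fail}
It is natural to ask whether $R(D)=R_G(D)$ for every $D$. If the leaf of a cascade has a larger variance than the relay, forwarding its message can beat recompression at some rate pairs~\cite{CSE}. For equal variances, recompression is the best of the Gaussian strategies in~\cite{CSE}. It is nevertheless suboptimal.
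\begin{theorem}[Suboptimality of Gaussian Schemes]\label{thm:fail}
Consider the cascade $2\to1\to0$ with $a_1=a_2=1$. Gaussian recompression, Gaussian forwarding, and time sharing between them all satisfy $R+D\ge\frac32+\frac12\ln2$. However,
\[
R(3/2)\le R^\to(3/2)<\tfrac12\ln2=R_G(3/2).
\]
If $n/2$ disjoint copies of this cascade are attached to one sink, then $R^\to(3n/4)<R_G(3n/4)$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:fail}.\end{IEEEproof}
The proof shows only that the gain is positive, and the gain it gives is very small.

\begin{remark}
The range in Theorem~\ref{thm:oneway}(b) has the right order in two senses. First, by Theorem~\ref{thm:fail}, the equality can fail at $D=3na/4$ for trees of depth two.

Second, the factor $\Lambda$ is needed for the water-filling description. Consider the line $n\to\dots\to1\to0$ with $a_i=1$, and any solution of \eqref{wf} with $0<d_i\le p_i$. Subtracting two of the equations, and using $p_j\le n-j+1$, gives
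\[
\frac1{d_k}=\frac1{d_n}+\sum_{j=k}^{n-1}\frac1{p_j}\ge\ln(n-k+2).
\]
So a solution exists only if $\sum_kd_k=O(n/\ln n)$.
\end{remark}

\section{Conclusions}\label{sec:concl}
We have determined the rate distortion function for computing a Gaussian sum over a tree, on an explicit interval of distortions and with unrestricted interaction. For one-way schemes we have also determined the high-rate part of the rate region. The resulting formula cannot hold at all distortions.

We have not found $R(D)$ at low resolution, where Theorem~\ref{thm:all} gives only an approximation and Theorem~\ref{thm:fail} shows that Gaussian test channels are not enough. We also do not know whether interaction can help when $a/16<D\le na/(10\Lambda)$. The consensus problem of~\cite{YGK}, in which every node wants the sum, is not treated here.

\appendices
\section{Proof of Lemma~\ref{lem:cent}}\label{app:cent}
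We may assume that $\epsilon<\infty$. For $u>d$, put
\[
\phi(u)=\K(\br+\sqrt u\,\bz\|G_{V+u}),\qquad \psi(u)=\K(\bs+\sqrt{u-d}\,\bz\|G_{V+u}).
\]
Both functions are nonincreasing, by data processing.

Fix $u$, and let $f$ be the logarithm of the density of $\br+\sqrt u\,\bz$ with respect to $G_{V+u}$. The law of $\br+\sqrt u\,\bz$ is a finite Gaussian mixture. Hence $f$ is smooth and $\nabla f$ grows at most linearly. The Hessian of the log-density of such a mixture is $-\mathbf I/u$ plus a covariance matrix, so $\nabla^2f\succeq-\mathbf I/u$. De Bruijn's identity for relative entropy gives
\[
\|\nabla f(\br+\sqrt u\,\bz)\|^2=-2\phi'(u).
\]

By Lemma~\ref{lem:tal}, $\bs=\br+\sqrt d\,\bz_1+\bxi$ with $\|\bxi\|^2\le2d\epsilon$. Since $\br=\E[\bs|M]$, we have $\E[\bxi|M]=0$. Let $\bw=\br+\sqrt d\,\bz_1+\sqrt{u-d}\,\bz$, so that $\frac1N\E f(\bw)=\phi(u)$ and $\bw+\bxi=\bs+\sqrt{u-d}\,\bz$. Because $\int e^f\,dG_{V+u}=1$, the Donsker--Varadhan inequality and the Hessian bound give
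\begin{equation}\label{dv}
\psi(u)\ge\frac1N\E f(\bw+\bxi)\ge\phi(u)+\langle\nabla f(\bw),\bxi\rangle-\frac{d\epsilon}u .
\end{equation}

Put $\bg=\E[\nabla f(\bw)|M,\bz_1]$. Since $\bz$ is independent of $(M,\bz_1,\bxi)$ and $\E[\bxi|M]=0$,
\[
\langle\nabla f(\bw),\bxi\rangle=\langle\bg-\E[\bg|M],\bxi\rangle .
\]
Given $M$, the vectors $\bz_1$ and $\bw$ are jointly Gaussian with correlation $\sqrt{d/u}$. Conditioning on $\bz_1$ therefore multiplies the variance of any function of $\bw$ by at most $d/u$, as the Hermite expansion shows. Hence $\|\bg-\E[\bg|M]\|^2\le-2d\phi'(u)/u$. By Cauchy--Schwarz, \eqref{dv} becomes
\[
\phi(u)\le\psi(u)+\frac{d\epsilon}u+\sqrt{\frac{-4d^2\epsilon\,\phi'(u)}u}.
\]

Let $u_0=\tau+d$ and $\chi(u)=\phi(u)-\psi(u_0)-d\epsilon/u_0$. For $u\ge u_0$ we have $\chi\le(-4d^2\epsilon\chi'/u_0)^{1/2}$. Suppose that $\chi(u_0+2d)>0$. Then $\epsilon>0$, and $\chi>0$ on $[u_0,u_0+2d]$. On this interval $(1/\chi)'\ge u_0/(4d^2\epsilon)$, and integration gives $\chi(u_0+2d)\le2d\epsilon/u_0$. So in all cases $\phi(u_0+2d)\le\psi(u_0)+3d\epsilon/u_0$, which is the claim.

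\section{Proofs for Section~\ref{sec:main}}
\subsection{Proof of Theorem~\ref{thm:acc}}\label{app:acc}
By induction over the slots, $\Omega=\omega$ holds if and only if every node, given its observation and the earlier bits that $\omega$ lists on its links, would send the bits that $\omega$ prescribes. The joint law of the observations and $\Omega$ is therefore a product with one factor for each node. Each factor involves only the variables attached to that node. This gives the following Markov property.
\begin{itemize}
\item[(M)] Delete any set of links. Given their transcripts, the variables attached to different components are independent.
\end{itemize}

In particular, $\E[\by_i|\cO_i]=\br_i$. We have
\[
\by_i-\br_i=\bd_i+\sum_{k\in\cC_i}(\by_k-\br_k),
\]
and $\cO_i\subset\cO_k$ for $k\in\cC_i$. Hence $\E[\bd_i|\cO_i]=0$ and $\by_i-\br_i=\sum_{k\in\cS_i}\bd_k$.

If $l\notin\cS_k$, then $\bd_l$ is $\cO_k$-measurable. Of any two distinct nodes, one lies outside the subtree of the other, so the $\bd_k$ are mutually orthogonal. For $k\in\cS_i\setminus\{i\}$, the vectors $\bx_i,\bm_i,\br_i$ are $\cO_k$-measurable, and so they are orthogonal to $\bd_k$. Since
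\[
\by_i=\bx_i+\bm_i+\sum_{k\in\cS_i\setminus\{i\}}\bd_k,
\]
we get $\sigma_i^2=\|\bs_i\|^2+T_i$ and $\langle\bm_i,\bx_i\rangle=\langle\by_i-\bx_i,\bx_i\rangle=0$. Similarly, $\by-\widehat\by=\sum_k\bd_k+(\sum_{k\in\cC_0}\br_k-\widehat\by)$, and the last term is $\cO_k$-measurable for every $k$. This proves \eqref{acc}.

For \eqref{ratedec}, apply the chain rule from the sink downwards:
\[
H(\Omega)\le H(\Pi_{\cC_0})+\sum_{i=1}^nH(\Pi_{\cC_i}|\Pi_i)\le\sum_{i=1}^nH(\Pi_i)-\sum_{i=1}^nI(\Pi_{\cC_i};\Pi_i).
\]
Finally, $H(\Pi_i)\le R_i$, and $H(\Omega)\ge\sum_iI(\bx_i;\Omega)$ because the observations are independent.

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:exist}
Suppose that $0<d_i\le a/8$ for all $i$. By \eqref{pdef} and induction, $p_i\ge a$. Also $p_j\ge\frac78(m+1)a$ if $j$ has a descendant at distance $m$. Therefore
\begin{equation}\label{Ubound}
U_k:=\sum_{j\in\cA_k}\frac1{p_j}<\min\Big\{\frac na,\frac{8\Lambda}{7a}\Big\}.
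\end{equation}

Take $\beta=16/15$ in the first case of the lemma and $\beta=5/4$ in the second. Minimize $\frac12\sum_i\ln(p_i/d_i)$ subject to $\sum_id_i=D$ and $0<d_i\le\beta D/n$. On this set the $d_i$ satisfy the bounds in the lemma, and \eqref{Ubound} gives $U_k<(1-1/\beta)n/D$. The objective tends to infinity as any $d_i\to0$, so a minimizer exists. The partial derivative in $d_k$ is $-\frac12(1/d_k+U_k)$.

Suppose that $d_k=\beta D/n$ at the minimizer, and choose $l$ with $d_l\le D/n$. Then $1/d_k+U_k<n/D\le1/d_l+U_l$. Moving a little distortion from $k$ to $l$ lowers the objective, a contradiction. So no upper constraint is active, and the Lagrange condition is \eqref{wf}.

\subsection{A Linearization Identity}
Fix a vector $d$ with $0<d_i<p_i$, and put $\gamma_i=1-d_i/p_i$. For an arbitrary scheme, let $\Gamma_i$ be $1/N$ times the expected logarithm of the ratio of the densities of $\cN(\br_i,d_i)$ and $G_{p_i}$, evaluated at $\bs_i$. By \eqref{acc} and \eqref{pdef},
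\[
\Gamma_i=\frac12\ln\frac{p_i}{d_i}-\frac{D_i}{2d_i}+\frac{\|\bs_i\|^2}{2p_i}
=\frac12\ln\frac{p_i}{d_i}-\frac{D_i-d_i}{2d_i}-\sum_{k\in\cS_i\setminus\{i\}}\frac{D_k-d_k}{2p_i}.
\]
Put $\mu_k=d_k\prod_{j\in\cA_k}\gamma_j$. Since $\mu_j/p_j=(1-\gamma_j)\prod_{l\in\cA_j}\gamma_l$, a telescoping sum gives
\begin{equation}\label{mu}
\frac{\mu_k}{d_k}+\sum_{j\in\cA_k}\frac{\mu_j}{p_j}=1 .
\end{equation}
Collecting the coefficients of $D_k-d_k$, and using \eqref{acc}, we obtain
\begin{equation}\label{lin}
\sum_i\mu_i\Gamma_i\ge\sum_i\frac{\mu_i}2\ln\frac{p_i}{d_i}-\frac12\Big(\|\by-\widehat\by\|^2-\sum_id_i\Big).
\end{equation}
The system \eqref{mu} is triangular and determines $\mu$. Hence, if $d$ solves \eqref{wf}, then $\mu_i=\theta$ for all $i$.

\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
Let $d$ be given by the first part of Lemma~\ref{lem:exist}. We show that every scheme satisfies
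\begin{equation}\label{goal}
R\ge\sum_i\Gamma_i .
\end{equation}
If the distortion is at most $D$, then \eqref{lin} gives $R\ge\frac12\sum_i\ln(p_i/d_i)\ge R_G(D)$. Together with Theorem~\ref{thm:ach}, this proves the theorem.

\subsubsection{The reference law}
Put $b_i=d_i/\gamma_i$, $t_i=a_i+b_i$ and $v_i=a_ib_i/t_i$. Note that $\gamma_i=p_i/(p_i+b_i)$. Define
\begin{equation}\label{vars}
\bu_i=\frac{\br_i}{\gamma_i},\qquad \bff_i=\bu_i-\bm_i,\qquad \bl_i=\frac{a_i}{t_i}\bff_i,\qquad
\bc_i=\bm_i+\frac12\bff_i+\frac{\sqrt{t_i}}2\bz_i',
\end{equation}
where the $\bz_i'\sim G_1$ are independent of everything else. We use the midpoint $\bc_i$ only when $i$ is not a leaf.

Let $P$ be the law of these variables under the scheme. Let $Q$ be the Gaussian law under which the $\bx_i\sim G_{a_i}$ and the noises $\bff_i-\bx_i\sim G_{b_i}$ are all independent. Under $Q$ the remaining variables are defined by the same linear relations as under $P$, namely $\br_i=\gamma_i(\bm_i+\bff_i)$, $\bm_i=\sum_{k\in\cC_i}\br_k$, $\bs_i=\bx_i+\bm_i$ and \eqref{vars}. We write $q$ for densities under $Q$. All expectations and information quantities are taken under $P$.

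Under $Q$ the following facts hold.
\begin{itemize}
\item We have $\bs_i\sim G_{p_i}$, and $\bs_i$ given $\bu_i$ has law $\cN(\br_i,d_i)$.
\item The $\bl_i\sim G_{a_i-v_i}$ are independent, and $\bx_i$ given $\bff_i$ has law $\cN(\bl_i,v_i)$.
\item The vectors $\bm_i$, $\bc_i-\bm_i\sim G_{t_i/2}$ and $\bu_i-\bc_i\sim G_{t_i/2}$ are independent. Hence $\bm_i\to\bc_i\to\bu_i$ is a Markov chain.
\end{itemize}
Define
\[
\epsilon_i=\K(P_{\bx_i|\Omega}\|\cN(\bl_i,v_i)),\qquad
\kappa_i=\K(P_{\bc_i|\Pi_i}\|Q_{\bc_i|\bu_i}),\qquad
\Delta_i=\K(P_{\bc_i}\|Q_{\bc_i}),
\]
with $\kappa_i=\Delta_i=0$ for leaves. These numbers are finite, because $\Omega$ takes finitely many values.

\subsubsection{A bound for one node}
We drop the index $i$ from the vectors. Since $\bu-\bs=\bff-\bx$, Bayes' rule gives
\[
\frac{q(\bx|\bff)}{q(\bx)}=\frac{q(\bff|\bx)}{q(\bff)}=\frac{q(\bu|\bs)}{q(\bu|\bm)}.
\]
Therefore
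\begin{equation}\label{first}
I(\bx;\Omega)=\frac1N\E\ln\frac{q(\bu|\bs)}{q(\bu|\bm)}+\epsilon_i .
\end{equation}
If $i$ is not a leaf, then
\begin{align}
I(\Pi_{\cC_i};\Pi_i)&\ge I(\Pi_{\cC_i};\Pi_i)-I(\Pi_{\cC_i};\Pi_i|\bc)\nonumber\\
&=h(\bc)-h(\bc|\Pi_{\cC_i})-h(\bc|\Pi_i)+h(\bc|\Pi_{\cC_i},\Pi_i)\nonumber\\
&\overset{(a)}\ge\frac1N\E\ln\frac{q(\bc|\bm)\,q(\bc|\bu)}{q(\bc)\,q(\bc|\bm,\bu)}+\kappa_i-\Delta_i
\overset{(b)}=\frac1N\E\ln\frac{q(\bu|\bm)}{q(\bu)}+\kappa_i-\Delta_i .\label{second}
\end{align}
In (a), each entropy is written as a cross-entropy minus a divergence. The divergence for $h(\bc|\Pi_{\cC_i})$ is nonnegative and is dropped. The divergence for the last entropy is zero, by \eqref{vars}. Step (b) uses the Markov chain under $Q$. For a leaf, $\bm=0$ and both ends of \eqref{second} are zero.

Add \eqref{first} and \eqref{second}, and use $q(\bu|\bs)/q(\bu)=q(\bs|\bu)/q(\bs)$. By \eqref{ratedec},
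\[
R\ge\sum_i(\Gamma_i+\epsilon_i+\kappa_i-\Delta_i).
\]
It remains to prove that
\begin{equation}\label{pay}
\sum_j\Delta_j\le\sum_k(\epsilon_k+\kappa_k).
\end{equation}

\subsubsection{Couplings}
By (M), the $\bx_k$ are independent given $\Omega$. The conditional law of $\bx_k$ depends only on the transcripts attached to $k$, and so does $\bl_k$. Apply Lemma~\ref{lem:tal} separately at each node, drawing $\bz_k$ from the variables attached to $k$ and fresh randomness. This gives
\[
\bx_k=\bl_k+\sqrt{v_k}\,\bz_k+\bxi_k,\qquad\|\bxi_k\|^2\le2v_k\epsilon_k .
\]
The $\bz_k\sim G_1$ are mutually independent and independent of $\Omega$. Property (M) continues to hold when $\bz_k$ is attached to node $k$.

Split $\bxi_k=\bxi_k'+\bxi_k''$, where $\bxi_k''=\E[\bxi_k|\Pi_k]$. By (M), $\bxi_k'$ has conditional mean zero given the variables attached to the nodes outside $\cS_k$. As in Appendix~\ref{app:acc}, the $\bxi_k'$ are therefore mutually orthogonal. Also $\|\bxi_k'\|^2\le2v_k\epsilon_k$.

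To bound $\bxi_k''$, note that
\[
\bx_k-\bl_k=\bs_k-\bu_k+\frac{b_k}{t_k}\bff_k
=\bd_k+\frac{b_k}{t_k}\Big(\bff_k-\frac{t_k}{p_k+b_k}\bu_k\Big).
\]
Since $\E[\bd_k|\Pi_k]=0$, we have $\bxi_k''=(b_k/t_k)\bg_k$, where
\[
\bg_k=\E[\bff_k|\Pi_k]-\frac{t_k}{p_k+b_k}\bu_k .
\]
The subtracted term is the mean of $\bff_k$ given $\bu_k$ under $Q$. For a leaf, $\bg_k=0$. For any other node, $\bc_k=\bu_k-\frac12\bff_k+\frac12\sqrt{t_k}\bz_k'$. So the means of $P_{\bc_k|\Pi_k}$ and $Q_{\bc_k|\bu_k}$ differ by $-\frac12\bg_k$, and the variance of $Q_{\bc_k|\bu_k}$ is at most $t_k/2$. The last part of Lemma~\ref{lem:tal} gives $\frac14\|\bg_k\|^2\le t_k\kappa_k$. Hence
\begin{equation}\label{xi2}
\|\bxi_k''\|^2\le4b_k^2\kappa_k/t_k .
\end{equation}

\subsubsection{Proof of \eqref{pay}}
Since $d_k\le a/(15n)$ and $p_k\ge a$, we have $\gamma_k\ge14/15$. Thus
\begin{equation}\label{nums}
b_k\le\frac a{14n},\qquad \zeta_k:=\frac{t_kb_k}{a_k}\le\frac{15}{14}\cdot\frac a{14n}\le\frac a{13n}.
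\end{equation}
Fix a node $j$ that is not a leaf. In this step all sums run over $k\in\cS_j$. Unrolling the recursion $\br_k=\gamma_k(\bm_k+\bff_k)$ gives, under both $P$ and $Q$,
\[
\bc_j=\sum_k\alpha_k\bl_k+\frac{\sqrt{t_j}}2\bz_j',
\]
with constants $0\le\alpha_k\le t_k/a_k$. They satisfy $\alpha_k^2v_k\le\zeta_k$ and $\alpha_k^2b_k^2/t_k\le\zeta_kb_k/a_k$. By \eqref{nums},
\[
\tau:=\frac{t_j}4-\sum_k\alpha_k^2v_k\ge\frac a4-\frac a{13}=\frac{9a}{52}.
\]
The noise in $\bc_j$ has the same law as $\sum_k\alpha_k\sqrt{v_k}\bz_k+\sqrt\tau\,\bz$, and both are independent of $\Omega$. Hence $P_{\bc_j}$ is the law of
\[
\sum_k\alpha_k(\bx_k-\bxi_k)+\sqrt\tau\,\bz .
\]
Comparing variances shows that $Q_{\bc_j}$ is the law of $\sum_k\alpha_k\bx_k+\sqrt\tau\,\bz$. We now use Lemma~\ref{lem:wu}, then the orthogonality of the $\bxi_k'$, and then \eqref{xi2} with Cauchy--Schwarz:
\begin{align*}
\Delta_j&\le\frac1{2\tau}\Big\|\sum_k\alpha_k\bxi_k\Big\|^2
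\le\frac1\tau\Big(\Big\|\sum_k\alpha_k\bxi_k'\Big\|^2+\Big\|\sum_k\alpha_k\bxi_k''\Big\|^2\Big)\\
&\le\frac1\tau\Big(2\sum_k\zeta_k\epsilon_k+4\sum_k\frac{\zeta_kb_k}{a_k}\cdot\sum_k\kappa_k\Big)
\le\frac8{9n}\sum_k\epsilon_k+\frac8{63n}\sum_k\kappa_k .
\end{align*}
Summing over the at most $n$ choices of $j$ proves \eqref{pay}, and hence \eqref{goal}.

\subsection{Proof of Theorem~\ref{thm:oneway}}\label{app:oneway}
Achievability follows from Theorem~\ref{thm:ach} and the continuity of $d$ in $\rho$. For the converse, consider a one-way scheme. In this subsection, put
\[
\epsilon_i=\K(P_{\bs_i|\Pi_i}\|\cN(\br_i,d_i)),\qquad\Delta_i=\K(\bs_i\|G_{p_i}).
\]
Then $R_i\ge I(\bs_i;\Pi_i)=\Gamma_i+\epsilon_i-\Delta_i$. We show that
\begin{equation}\label{pay2}
\sum_j\mu_j\Delta_j\le\sum_k\mu_k\epsilon_k .
\end{equation}
By \eqref{lin}, this implies
\[
\|\by-\widehat\by\|^2\ge\sum_id_i+2\sum_i\mu_i\Big(\frac12\ln\frac{p_i}{d_i}-R_i\Big).
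\]
Parts (a) and (c) follow directly. Part (b) follows by taking $d$ from the second part of Lemma~\ref{lem:exist}, for which all the $\mu_i$ equal $\theta$.

\subsubsection{General trees}
Assume that $d_i\le a/(8\Lambda)$ for all $i$, and fix a node $j$. For a set $\cF$ of nodes with disjoint subtrees and for $u>0$, define
\[
\Phi(\cF,u)=\K\Big(\sum_{l\in\cF}\br_l+\sqrt u\,\bz\,\Big\|\,G_{V+u}\Big),\qquad V=\sum_{l\in\cF}(p_l-d_l).
\]
In a one-way scheme, $\br_l$ depends only on the observations in $\cS_l$. Hence $\Delta_j=\Phi(\cC_j,a_j)$. Also $\Phi(\emptyset,u)=0$.

Let $k\in\cF$ and $u>3d_k$. Apply Lemma~\ref{lem:cent} with
\[
M=(\Pi_l)_{l\in\cF},\qquad \bs=\bs_k+\sum_{l\in\cF\setminus\{k\}}\br_l,\qquad d=d_k,\qquad\tau=u-3d_k .
\]
The subtrees are independent, so $\E[\bs|M]=\sum_{l\in\cF}\br_l$, and the divergence $\epsilon$ in the lemma equals $\epsilon_k$. In $\bs_k=\bx_k+\sum_{l\in\cC_k}\br_l$, the vector $\bx_k$ is independent of all the other terms, and we merge it into the noise. Replacing $k$ by $\cC_k$ changes $V$ by $d_k-a_k$, by \eqref{pdef}. Therefore
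\begin{equation}\label{peel}
\Phi(\cF,u)\le\Phi\big((\cF\setminus\{k\})\cup\cC_k,\;u-3d_k+a_k\big)+\frac{3d_k}{u-2d_k}\,\epsilon_k .
\end{equation}

Start from $(\cC_j,a_j)$ and apply \eqref{peel} to every descendant of $j$, parents before children. Each step increases $u$ by at least $5a/8$. Let $m_{jk}$ be the distance from $j$ to $k$. At least $m_{jk}-1$ steps precede the step for $k$. So at that step $u>3d_k$ and $u-2d_k\ge m_{jk}a/2$. Hence
\[
\Delta_j\le\sum_{k\in\cS_j\setminus\{j\}}\frac{6d_k}{m_{jk}a}\,\epsilon_k .
\]
By \eqref{Ubound}, $\prod_{l\in\cA_k}\gamma_l\ge1-\sum_{l\in\cA_k}d_l/p_l\ge6/7$. Thus $d_k\le\frac76\mu_k$, while $\mu_j\le d_j\le a/(8\Lambda)$. The coefficient of $\epsilon_k$ in $\sum_j\mu_j\Delta_j$ is therefore at most
\[
\sum_{j\in\cA_k}\frac{6\mu_jd_k}{m_{jk}a}\le\frac{7\mu_k}{8\Lambda}\sum_{m=1}^{L}\frac1m\le\mu_k .
\]
This proves \eqref{pay2} for parts (a) and (b).

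\subsubsection{The cascade}
Here $\Delta_2=0$, and the hypothesis of (c) reads $d_2+d_1/\gamma_1\le a_1$. By Lemma~\ref{lem:tal}, $\bx_2=\br_2+\sqrt{d_2}\,\bz_1+\bxi$ with $\|\bxi\|^2\le2d_2\epsilon_2$. So $\bs_1=\br_2+\bx_1$ has the law of $\bx_2-\bxi+\sqrt{a_1-d_2}\,\bz$. Lemma~\ref{lem:wu} gives $\Delta_1\le d_2\epsilon_2/(a_1-d_2)$. Since $\mu_1=d_1$ and $\mu_2=\gamma_1d_2$, the hypothesis yields $\mu_1\Delta_1\le\mu_2\epsilon_2$. This is \eqref{pay2}.

\subsection{Proof of Theorem~\ref{thm:all}}\label{app:all}
Fix $i$ and drop it from the vectors. Put $W=\|\bm\|^2$ and $p=\|\bs\|^2=W+a_i=\sigma_i^2-T_i$. Since $\bx-\bd$ is a function of $\Omega$, the Gaussian rate distortion bound gives $I(\bx;\Omega)\ge\frac12\ln(a_i/D_i)$. In particular $D_i>0$. Also $D_i=p-\|\br\|^2\le p$. By \eqref{ratedec}, it suffices to show that
\begin{equation}\label{node}
I(\bx;\Omega)+I(\Pi_{\cC_i};\Pi_i)\ge\frac12\ln\frac{p\,a_i}{D_i(a_i+T_i)} .
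\end{equation}
If $W=0$, this follows from the bound on $I(\bx;\Omega)$ above. If $\br=0$, the right side is not positive. So assume that $W>0$ and $\br\ne0$.

In the norm $\|\cdot\|$, let $\alpha$ be the squared distance from $\bm$ to the span of $\br$. Let $\beta\le D_i$ be the squared distance from $\bx$ to the span of $\bm$ and $\br$. Then $I(\bx;\Omega)\ge\frac12\ln(a_i/\beta)$.

The vector $\by_i-\bx$ has law $G_{W+T_i}$. By Appendix~\ref{app:acc}, its squared distance from the span of $\br$ is $\alpha+T_i$. By (M), it is independent of $\Pi_i$ given $\Pi_{\cC_i}$. Hence
\[
I(\Pi_{\cC_i};\Pi_i)\ge I(\by_i-\bx;\Pi_i)\ge\frac12\ln\frac{W+T_i}{\alpha+T_i}.
\]
The Gram determinant of $(\br,\bm,\bx)$ equals $\|\br\|^2\alpha\beta$. Since $\langle\bm,\bx\rangle=0$, it also equals $Wa_i$ times the squared distance from $\br$ to the span of $\bm$ and $\bx$. That distance is at most the distance to the span of $\bs$, whose square is $\|\br\|^2D_i/p$. So $\alpha\beta\le Wa_iD_i/p$, and
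\[
\beta(\alpha+T_i)\le\frac{D_i}p\,(Wa_i+T_ip)\le\frac{D_i}p\,(W+T_i)(a_i+T_i).
\]
This proves \eqref{node}.

If the distortion is at most $D$, then $(D_1,\dots,D_n)$ is feasible in \eqref{RG} and $T_i\le D$. This gives the lower bound on $R(D)$. The upper bound is Theorem~\ref{thm:ach}.

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}
\subsection{Gaussian Schemes}
For recompression, write $d_2=1-W$ with $0\le W<1$, so that $p_1=1+W$. Then
\begin{equation}\label{aff}
R+D=1+\Big[\frac12\ln\frac{1+W}{1-W}-W\Big]+\Big[\frac12\ln\frac1{d_1}+d_1\Big]\ge\frac32+\frac12\ln2 .
\end{equation}
Equality holds at $W=0$, $d_1=1/2$. Hence $R_G(3/2)=\frac12\ln2$.

In forwarding, the description of $\bx_2$ crosses both links and $\bx_1$ is described separately. Then
\[
R+D=\Big[\ln\frac1{d_2}+d_2\Big]+\Big[\frac12\ln\frac1{d_1}+d_1\Big]
\]
with $d_2\le1$, and the same lower bound holds. The bound is affine, so it is preserved by time sharing. Adding \eqref{aff} over $n/2$ copies gives $R_G(3n/4)=\frac n4\ln2$ for the larger network. It therefore suffices to show that $R^\to(3/2)<\frac12\ln2$ for one copy.

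\subsection{A Threshold Scheme}
Let $X_1,X_2,Z$ be independent standard Gaussian scalars. For a large threshold $\tau$, put
\[
M=\mathbf 1\{X_2>\tau\},\qquad\pi=\Pr(M=1),\qquad\widehat X=\E[X_2|M],\qquad Y=\widehat X+X_1 .
\]
Let $g$ be the distance between the two values of $\widehat X$, and let $W=\E\widehat X^2=\pi(1-\pi)g^2$. The standard estimates for the Gaussian tail give, as $\tau\to\infty$,
\begin{gather*}
g=\tau+O(1/\tau),\qquad\ln(1/\pi)=\tau^2/2+O(\ln\tau),\\
W=\pi(\tau^2+O(1)),\qquad H(M)=\pi(\tau^2/2+O(\ln\tau)).
\end{gather*}

Node 2 applies the threshold to each coordinate and sends the results by an almost lossless code, at a rate slightly above $H(M)$. Node 1 encodes the i.i.d. sequence distributed as $Y$ with distortion $d_1=\frac12+W<1$. Since $Y$ is the sum of an $\cN(0,d_1)$ variable and an independent variable, the rate distortion theorem allows any rate above
\[
h(Y)-\frac12\ln(2\pi_0ed_1)=I(M;Y)+\frac12\ln\frac1{d_1},
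\]
where $\pi_0=3.14\ldots$ is the circle constant.

A failure of the lossless code has vanishing probability, and $\widehat X$ is bounded. So failures change the input of node 1 by $o(1)$ in $\|\cdot\|$. With nearest-codeword encoding, they also change its error by $o(1)$. The error in estimating $\bx_2$ from the threshold bits is orthogonal to every function of those bits and $\bx_1$. Hence the overall distortion is at most $1-W+d_1+o(1)=\frac32+o(1)$. An arbitrarily small decrease of $d_1$ absorbs the $o(1)$ term. Using $\frac12\ln(1+2W)\ge W-W^2$, we get
\begin{equation}\label{thr}
R^\to(3/2)-\frac12\ln2\le2H(M)-H(M|Y)-W+W^2 .
\end{equation}

Given $M=1$, the posterior log-odds of $M=1$ have the law of
\[
\ell=\ln\frac\pi{1-\pi}+\frac{g^2}2+gZ=gZ+O(\ln\tau),
\]
where the $O(\ln\tau)$ term is deterministic. Therefore
\[
H(M|Y)\ge\pi\,\E\ln(1+e^{-\ell})\ge\pi\,\E\max(-\ell,0)\ge\pi\Big(\frac\tau{\sqrt{2\pi_0}}-O(\ln\tau)\Big).
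\]
Also $2H(M)-W+W^2=O(\pi\ln\tau)$. So the right side of \eqref{thr} is at most $\pi\big(-\tau/\sqrt{2\pi_0}+O(\ln\tau)\big)$, which is negative for large $\tau$. This completes the proof.

\end{document}
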